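\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Wiman--Valiron disks from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler determined the size of the disks, centred at points of maximum modulus, in which a function with a direct tract behaves like a power of $z$. We give short, self-contained proofs of both halves of his theorem, under weaker hypotheses. The central fact, that the disks lie in the tract, was previously proved by potential theory. Here it follows from the maximum principle applied to $g(w)(1-g(w))/w$, where $g$ is the normalized function. The example showing sharpness is defined by a recursion and estimated by geometric series.
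\end{abstract}
\maketitle

\section{Introduction}

Let $D\subset\C$ be an unbounded domain with unbounded complement, whose boundary consists of piecewise smooth curves. It is a \emph{direct tract} of $f$ if $f$ is continuous on $\overline D$ and holomorphic in $D$, and if, for some $R>0$,
\[
|f|>R\ \text{ in } D,\qquad |f|=R\ \text{ on }\partial D .
\]
For large $r$ let $M(r)=\max\{|f(z)|:z\in D,\ |z|=r\}$. Let $z_r\in D$ be any point with $|z_r|=r$ and $|f(z_r)|=M(r)$. The function $\log M(r)$ is convex in $\log r$, and $a(r)=a(r,f,D)$ denotes its right derivative with respect to $\log r$.

Throughout, $t_0>0$ and $\psi:[t_0,\infty)\to(0,\infty)$ is \emph{nondecreasing}.

\begin{theorem}\label{A}
Suppose that $\int_{t_0}^\infty dt/\psi(t)<\infty$, and let $D$ be a direct tract of $f$. Then there is a set $F\subset[1,\infty)$ with $\int_F dr/r<\infty$ such that, for large $r\notin F$, the disk
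\begin{equation}\label{disk}
|z-z_r|\le \frac{r}{\sqrt{\psi(a(r))}}
\end{equation}
lies in $D$, and
\[
f(z)\sim\Bigl(\frac z{z_r}\Bigr)^{a(r)}f(z_r)
\]
uniformly in this disk as $r\to\infty$, $r\notin F$. The power is the principal one.
\end{theorem}

\begin{theorem}\label{B}
Suppose that $\int_{t_0}^\infty dt/\psi(t)=\infty$ and $\psi(t)=o(t^2)$. Then there is an entire function $f$ which, for each $R>0$, has exactly one direct tract $D$, and which has the following property. If $r$ is sufficiently large and $|z|=r$, then the open disk of radius $r/\sqrt{\psi(a(r,f,D))}$ about $z$ contains a zero of $f$.
\end{theorem}

\subsection*{Previous results}
For entire functions, asymptotic formulas of this kind go back to Wiman and Valiron, with the central index in place of $a(r)$; see Hayman \cite{H}. The version with $a(r)$ is due to Macintyre \cite{M}. Bergweiler, Rippon and Stallard \cite[Theorem 2.2]{BRS} proved Theorem~\ref{A} for $\psi(t)=t^{1+\varepsilon}$.

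Bergweiler \cite[Theorems 1.1 and 1.2]{B} proved both theorems for differentiable $\psi$ satisfying
\[
K\le t\psi'(t)/\psi(t)\le L,
\]
where $K>0$, $L<2$ in Theorem~\ref{A}, and $K=1$, $L<6/5$ in Theorem~\ref{B}. Such a function is increasing and is $O(t^L)$. The statements above therefore contain his theorems in full.

The main difficulty in Theorem~\ref{A} is to show that the disk lies in $D$; see Eremenko's survey \cite{E}. In \cite{BRS} this is done with the Riesz decomposition and harmonic measure, and \cite{B} refers to \cite{BRS} for this step. The simplest version of the argument that we know is due to Langley and Rossi \cite[\S3]{LR}, who work in the unit disk. They avoid the Riesz decomposition and distinguish two cases. One uses the Carleman--Tsuji estimate and the two-constants theorem. The other uses circular means of a subharmonic function and the argument principle on level curves. They also need a second exceptional set, to compare $a(r)$ with $\log M(r)$, and they quote the growth lemma of \cite{B}. For further developments of the method of \cite{BRS}, see \cite{FR,W}.

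\subsection*{What is new}
Our contribution is the proofs; the weaker hypotheses are a by-product. There are three simplifications.
\begin{enumerate}
\item The potential-theoretic argument is replaced by one application of the maximum principle (Lemma~\ref{key}). No information about the components of $\C\setminus D$ and no second exceptional set are needed. The fact that $a(r)\to\infty$, which \cite{B} takes from a theorem of Fuchs \cite{F}, follows as well.
\item The growth lemmas of \cite[\S2]{B}, which rest on two recursive covering constructions, are replaced by a direct count of intervals (Lemma~\ref{growth}).
\item For Theorem~\ref{B} we keep Bergweiler's form of product, $\prod(1+(z/r_k)^{m_k})$, but choose $m_k$ and $r_k$ by a recursion and bound $a(r)$ directly. This removes the auxiliary differential equation, the asymptotic evaluation of $\log M(r)$, and London's lemma on differentiating asymptotic relations, all used in \cite[\S3]{B}.
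\end{enumerate}
Apart from basic facts about infinite products, we use only the maximum principle, the Schwarz lemma, and the convexity that is already needed to define $a(r)$.

\section{The key lemma}

The following lemma is a quantitative relative of Rad\'o's classical theorem on holomorphic functions with vanishing boundary values. The idea is that $g(1-g)$ vanishes where $g=1$ and is small where $g$ is small, but is not small where $|g|=1/2$.

\begin{lemma}\label{key}
Let $\Omega$ be an open set with $0\in\Omega\subset\{|w|<h\}$. Let $g$ be continuous on $\overline\Omega$ and holomorphic in $\Omega$, with $g(0)=1$ and $|g|\le3$. Suppose that
\[
|g(w)|\le \tfrac15\qquad\text{for } w\in\partial\Omega \text{ with } |w|<h .
\]
Then every $w$ with $|w|<h/48$ lies in $\Omega$ and satisfies $|g(w)-1|\le192|w|/h$.
\end{lemma}

\begin{proof}
Let $d$ be the distance from $0$ to $\partial\Omega$. We claim that $d\ge h/48$, and may assume that $d<h$. The function
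\[
G(w)=\frac{g(w)(1-g(w))}{w}
\]
is holomorphic in $\Omega$ and continuous on $\overline\Omega$. On $\partial\Omega$ we have $|G|\le 6/(25d)$ where $|w|<h$, and $|G|\le12/h$ where $|w|=h$.

Along the segment from $0$ to a nearest point of $\partial\Omega$, the modulus $|g|$ passes from $1$ to at most $1/5$. So it equals $1/2$ at some point $w_0$ of this segment. By the maximum principle,
\[
\frac1{4d}\le|G(w_0)|\le\max\Bigl\{\frac6{25d},\frac{12}h\Bigr\}.
\]
Since $6/25<1/4$, this forces $d\ge h/48$. The estimate for $g$ is now the Schwarz lemma for $g-1$, which is bounded by $4$ in the disk $|w|<h/48$.
\end{proof}

\section{Proof of Theorem \ref{A}}

As in \cite{BRS}, put $v=\log(|f|/R)$ on $\overline D$ and $v=0$ elsewhere. This function is continuous and nonnegative, harmonic in $D$ and zero outside $D$. Hence it is subharmonic in $\C$. By the maximum principle and the three circles theorem for subharmonic functions \cite[Chapter 2]{HK},
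\[
\Phi(x)=\max_{|z|=e^x}v(z)
\]
is nondecreasing and convex on $\R$. It is not constant, since otherwise the nonconstant function $v$ would attain a global maximum. Thus $\Phi(x)\to\infty$ as $x\to\infty$.

Let $T$ be the right derivative of $\Phi$, so that $T$ is nondecreasing. If $r=e^x$ and $\Phi(x)>0$, then $v(z_r)=\Phi(x)$ and $a(r)=T(x)$.

\subsection*{Step 1: a local criterion}
We compare $\Phi$ with its tangent line and normalize $f$ accordingly, following \cite{M,BRS}.

\begin{lemma}\label{local}
Let $r=e^x$ and $h>0$, and suppose that
\[
\Phi(x-h)\ge3\qquad\text{and}\qquad T(x+h)-T(x-h)\le 1/h .
\]
Then for $|w|<h/48$ we have $z_re^w\in D$ and
\[
\left|\frac{f(z_re^w)}{e^{a(r)w}f(z_r)}-1\right|\le\frac{192|w|}{h}.
\]
\end{lemma}

\begin{proof}
For $-h\le t\le h$,
\[
\Phi(x+t)-\Phi(x)-a(r)t=\int_0^t\bigl(T(x+s)-T(x)\bigr)\,ds\le1 .
\]
Put
\[
\Omega=\{w:|w|<h,\ z_re^w\in D\},\qquad g(w)=\frac{f(z_re^w)}{e^{a(r)w}f(z_r)} .
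\]
Let $w\in\overline\Omega$, and write $z=z_re^w\in\overline D$ and $t=\re w$. Then
\[
\log|g(w)|=v(z)-\Phi(x)-a(r)t\le 1+v(z)-\Phi(x+t).
\]
Since $v(z)\le\Phi(x+t)$, we get $|g(w)|\le e<3$. If $w\in\partial\Omega$ and $|w|<h$, then $z\notin D$. In that case $v(z)=0$, while $\Phi(x+t)\ge3$, so $|g(w)|\le e^{-2}<1/5$. Now apply Lemma~\ref{key}.
\end{proof}

It follows that $T(x)\to\infty$. Indeed, if $T$ had a finite limit, Lemma~\ref{local} would apply with $h=200$ for all large $x$. Since $200/48>\pi$, every large circle $|z|=r$ would then lie in $D$. This is impossible because $\C\setminus D$ is unbounded.

\subsection*{Step 2: the exceptional set}
The next lemma is of the classical Borel--Nevanlinna type. It uses only that $T$ is nondecreasing.

\begin{lemma}\label{growth}
Let $h_k>0$, $k\ge k_0$, satisfy $\sum 2^kh_k^2<\infty$. There is a set $E\subset\R$ of finite measure such that
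\[
T(x+h_k)-T(x-h_k)\le 1/h_k
\]
whenever $x\notin E$, $k\ge k_0$ and $2^k\le T(x)<2^{k+1}$.
\end{lemma}

\begin{proof}
Cut each $[2^k,2^{k+1})$ into $\lceil 2^kh_k\rceil$ intervals $J$ of length at most $1/h_k$. Each $T^{-1}(J)$ is an interval, possibly empty or a single point. Put into $E$ those of its points that lie within distance $h_k$ of one of its endpoints. Then $E$ has measure at most
\[
\sum_{k\ge k_0}2h_k\,(2^kh_k+1).
\]
This is finite, since $\sum2^kh_k^2<\infty$ and hence $h_k=O(2^{-k/2})$. If $x\in T^{-1}(J)\setminus E$, then both $T(x-h_k)$ and $T(x+h_k)$ lie in $J$.
\end{proof}

\subsection*{Step 3: conclusion}
Fix $k_0$ with $2^{k_0}\ge t_0$. By Cauchy condensation, the series $\sum_{k\ge k_0}2^k/\psi(2^k)$ converges. Choose positive numbers $\lambda_k\to\infty$ so slowly that $\sum\lambda_k^2\,2^k/\psi(2^k)$ still converges. Apply Lemma~\ref{growth} with
\[
h_k=\frac{\lambda_k}{\sqrt{\psi(2^k)}},
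\]
and let $F=\{r\ge1:\log r\in E\}$. Then $\int_Fdr/r<\infty$.

Let $r=e^x\notin F$ be large, and define $k$ by $2^k\le a(r)<2^{k+1}$. As $r\to\infty$ we have $k\to\infty$, $h_k\to0$ and $\Phi(x-h_k)\to\infty$. So Lemma~\ref{local} applies with $h=h_k$.

If $z$ lies in the disk \eqref{disk}, then
\[
\Bigl|\frac z{z_r}-1\Bigr|\le\frac1{\sqrt{\psi(2^k)}}=\frac{h_k}{\lambda_k}\le\frac12 .
\]
Hence $w=\log(z/z_r)$ satisfies $|w|\le2h_k/\lambda_k<h_k/48$. By Lemma~\ref{local}, $z\in D$ and
\[
\left|\frac{f(z)}{(z/z_r)^{a(r)}f(z_r)}-1\right|\le\frac{384}{\lambda_k}.
\]
The right side tends to $0$, which proves Theorem~\ref{A}. \qed

\begin{remark}
We used neither the connectedness of $D$ nor the smoothness of $\partial D$. For a transcendental entire function we may therefore take $D=\{|f|>1\}$. This gives Theorem~\ref{A} with the ordinary maximum modulus, as in \cite[Remark 1]{B}.
\end{remark}

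\section{Proof of Theorem \ref{B}}

\subsection*{The function}
Multiplying $\psi$ by a large constant preserves the hypotheses and shrinks the disks, so we may assume that $\psi\ge1$. Since $\psi(t)=o(t^2)$, there is $N_1\ge t_0$ such that $7\sqrt{\psi(5t)}\le t$ for $t\ge N_1$. Put $r_1=1$ and define
\[
m_n=\bigl\lceil6\sqrt{\psi(5N_n)}\,\bigr\rceil,\qquad
N_{n+1}=N_n+m_n,\qquad
r_{n+1}=r_ne^{2/m_n}.
\]
The positive integers $m_n$ are nondecreasing, and $m_n\le7\sqrt{\psi(5N_n)}\le N_n$. Hence $N_n\to\infty$ and $N_{n+1}\le2N_n$. Moreover,
\[
\frac1{m_n}=\frac{N_{n+1}-N_n}{m_n^2}\ge\frac1{49}\int_{N_n}^{N_{n+1}}\frac{dt}{\psi(5t)} ,
\]
so $\sum1/m_n=\infty$ and $r_n\to\infty$.

For $k\ge n$ we have $\log(r_k/r_n)=\sum_{j=n}^{k-1}2/m_j\ge2(k-n)/m_k$, that is,
\begin{equation}\label{geo}
(r_n/r_k)^{m_k}\le e^{-2(k-n)}\qquad(k\ge n).
\end{equation}
Therefore the product
\[
f(z)=\prod_{k=1}^\infty\Bigl(1+\Bigl(\frac z{r_k}\Bigr)^{m_k}\Bigr)
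\]
converges locally uniformly in $\C$. It defines an entire function with $m_k$ equally spaced zeros on each circle $|z|=r_k$.

\subsection*{There is exactly one tract}
As in \cite{B}, we estimate $f$ between the circles of zeros. Let $|z|=\rho_n$, where $\rho_n=r_ne^{1/m_n}=r_{n+1}e^{-1/m_n}$. For $k\le n$,
\[
|z/r_k|^{m_k}\ge(\rho_k/r_k)^{m_k}=e .
\]
For $k=n+1+j$ with $j\ge0$, \eqref{geo} gives
\[
|z/r_k|^{m_k}=e^{-m_k/m_n}(r_{n+1}/r_k)^{m_k}\le e^{-1-2j}.
\]
Thus
\[
\min_{|z|=\rho_n}|f(z)|\ge(e-1)^n\prod_{j=0}^\infty\bigl(1-e^{-1-2j}\bigr)\longrightarrow\infty .
\]

Fix $R>0$ and let $D=\{|f|>R\}$. By the maximum principle, every component of $D$ is unbounded. It therefore meets, and hence contains, the circle $|z|=\rho_n$ for all large $n$. So $D$ is connected. Its complement contains the zeros of $f$ and is unbounded, and its boundary consists of level curves of $f$. Hence $D$ is a direct tract. It is the only one for this $R$, because any such tract is a component of $\{|f|>R\}$.

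\subsection*{Every disk contains a zero}
The Taylor coefficients of $f$ are nonnegative, so $M(r)=f(r)$ for large $r$. Hence
\[
a(r)=\frac{rf'(r)}{f(r)}=\sum_{k=1}^\infty m_k\frac{(r/r_k)^{m_k}}{1+(r/r_k)^{m_k}} .
\]
In particular $a(r)\to\infty$, so $\psi(a(r))$ is defined for large $r$.

Let $r_n\le r\le r_{n+1}$, with $n$ large. The terms with $k\le n$ add up to at most $m_1+\dots+m_n\le N_{n+1}$. For $k=n+1+j$ we use \eqref{geo} and $m_k\le N_k\le2^jN_{n+1}$. Since $2e^{-2}<1/3$, this gives
\begin{equation}\label{abound}
a(r)\le N_{n+1}\Bigl(1+\sum_{j=0}^\infty2^je^{-2j}\Bigr)\le\tfrac52N_{n+1}\le5N_n .
\end{equation}

Now let $|z|=r$. Moving radially to the circle of radius $r_n$ covers a distance $r-r_n\le r\log(r/r_n)\le2r/m_n$. From there, an arc of length at most $\pi r/m_n$ leads to a zero $\zeta$ of $f$. Therefore
\begin{equation}\label{zero}
|z-\zeta|\le\frac{(2+\pi)r}{m_n}<\frac r{\sqrt{\psi(5N_n)}} .
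\end{equation}
By \eqref{abound}, the right side is at most $r/\sqrt{\psi(a(r))}$. This proves Theorem~\ref{B}. \qed

\section{A complement}

The same construction shows that the integral condition is exact among all nondecreasing $\psi$, with no restriction on growth.

\begin{corollary}
For nondecreasing $\psi$, the conclusion of Theorem~\ref{A} holds for every function with a direct tract if and only if $\int_{t_0}^\infty dt/\psi(t)<\infty$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{A}. Suppose that the integral diverges. We may assume that $\psi\ge1$ and $t_0\ge1$. Carry out the construction of Section~4 for $\psi_*(t)=\min\{\psi(t),t^{3/2}\}$.

If $n$ is large and $\psi_*(5N_n)=\psi(5N_n)$, then \eqref{abound} and \eqref{zero} show that the disk \eqref{disk} contains a zero of $f$ for all $r\in[r_n,r_{n+1}]$. If instead $\psi_*(5N_n)=(5N_n)^{3/2}$, then $m_n^2\ge N_{n+1}^{3/2}$, and so
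\[
\log\frac{r_{n+1}}{r_n}=\frac{2(N_{n+1}-N_n)}{m_n^2}\le2\int_{N_n}^{N_{n+1}}\frac{dt}{t^{3/2}} .
\]
The intervals of this second kind have finite total logarithmic measure. Thus the disk \eqref{disk} contains a zero of $f$ for all $r$ outside a set of finite logarithmic measure, and the conclusion of Theorem~\ref{A} fails.
\end{proof}

\end{document}
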